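\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}

\begin{document}
\begin{center}
{\LARGE\bf Prescribing M{\o}ller's Energy Density and\\[0.3em]
Energy Flux in a General Space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Abdel-Megied and Gad obtained zero total M{\o}ller energy for the
Kantowski-Sachs space-time. We prove that on any compact region of any
orientable globally hyperbolic space-time there is a smooth tetrad for which
the energy density and all three components of the energy flux, given by
M{\o}ller's tetrad complex of general relativity, vanish identically. More
generally, these four components can be made equal to any conserved current,
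provided its total energy is zero when the space is closed. For the
Kantowski-Sachs space-time we also give explicit global results, including
results for every value of the coupling constant of M{\o}ller's tetrad theory.
\end{abstract}

\section{Introduction}

General relativity has no generally accepted local expression for the energy
of the gravitational field. The complexes built from the metric, among them
those of Einstein and of M{\o}ller \cite{M58}, depend on the coordinates.
M{\o}ller therefore took as the basic variables four one-forms
$h^a=h^a{}_\mu dx^\mu$, with
\begin{equation}
ds^2=(h^0)^2-(h^1)^2-(h^2)^2-(h^3)^2,
\end{equation}
and found a superpotential which is a tensor density \cite{M61}. He later
enlarged this description to a tetrad theory of gravity with a coupling
constant $\lambda$ \cite{M78}, which is general relativity when $\lambda=0$.

The tetrad energy has been evaluated for many cosmological models.
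Abdel-Megied and Gad \cite{AG} obtained zero total energy for the
Kantowski-Sachs line element \cite{KS}
\begin{equation}\label{KS}
ds^2=dt^2-A^2(t)dr^2-B^2(t)\big(d\theta^2+\sin^2\theta\,d\phi^2\big).
\end{equation}
Nester, So and Vargas \cite{NSV} treated all the Bianchi models in their
homogeneous tetrads. They found that the energy of every region is zero in
class A and negative in class B.

M{\o}ller knew that his complex changes under local Lorentz transformations of
the tetrad. The transformation law is given in \cite{OR}, and the effect on
spherically symmetric solutions was worked out in \cite{MWHL,SNH}. More
recently it has been proposed to select a frame by requiring the gravitational
part of the current to vanish, and such frames have been found for particular
metrics \cite{BHK,Ko,KSt}. These works leave open which energy currents can
occur for a general metric. To prescribe the density together with the flux,
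one has to solve a nonlinear system of four partial differential equations on
a four-dimensional region.

The aim of the present paper is to solve this system, on compact regions of
any size and without assuming symmetry, analyticity or weak fields
(Theorem \ref{main}). Throughout, the space-time is
\begin{equation}\label{M}
M=I\times\Sigma,\qquad \xi=\partial_t\ \mbox{ timelike},\qquad
N=\sqrt{g(\xi,\xi)},
\end{equation}
where $I$ is an open interval of $t=x^0$ and $\Sigma$ is a connected oriented
three-manifold. Every connected orientable globally hyperbolic space-time has
this form \cite{BS}. All fields are $C^\infty$, and $\kappa=8\pi$. The words
``near $K$'' mean ``on some open neighbourhood of $K$''.

\section{On the energy components of M{\o}ller's complex}

The contorsion tensor of a tetrad, its trace and its axial part are
\[
\gamma^\mu{}_{\nu\rho}=h_a{}^\mu h^a{}_{\nu;\rho},\qquad
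\Phi_\mu=\gamma^\rho{}_{\mu\rho},\qquad
a_{\mu\nu\rho}=\gamma_{\mu\nu\rho}+\gamma_{\nu\rho\mu}+\gamma_{\rho\mu\nu},
\]
with $\gamma_{\mu\nu\rho}=-\gamma_{\nu\mu\rho}$. After the contractions are
carried out, the superpotential used in \cite{MWHL,AG} and its complex read
\begin{equation}\label{U}
U_\mu{}^{\nu\rho}=\frac{\sqrt{-g}}{\kappa}
\big(\gamma^{\nu\rho}{}_\mu-\delta^\nu_\mu\Phi^\rho+\delta^\rho_\mu\Phi^\nu
-\lambda a_\mu{}^{\nu\rho}\big),\qquad
\M_\mu{}^\nu=\partial_\rho U_\mu{}^{\nu\rho}.
\end{equation}
We put $\lambda=0$ until Section 4. All tetrads of a given metric then satisfy
the same field equations, and these give the splitting
$\M_\mu{}^\nu=\sqrt{-g}\,(T_\mu{}^\nu+t_\mu{}^\nu)$ into matter and
gravitational parts. The energy density is $\M_0{}^0$ and the energy flux is
$\M_0{}^i$.

As in \cite{NSV}, it is convenient to use differential forms. With $\iota_\nu$
denoting contraction with $\partial_\nu$, put
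\begin{equation}\label{form}
\U[h]=\tfrac12\,\xi^\mu U_\mu{}^{\nu\rho}\,\iota_\rho\iota_\nu d^4x,
\qquad\mbox{so that}\qquad
d\U[h]=\M_0{}^\nu\,\iota_\nu d^4x .
\end{equation}
The two-form $\U[h]$ is defined on all of $M$. The energy of a compact piece
$S$ of a hypersurface is $\int_S d\U[h]=\int_{\partial S}\U[h]$.

Call a positively oriented orthonormal coframe $e^a$ \emph{adapted} if
$e^0=g(\xi,\cdot)/N$. Such coframes exist globally, because an orientable
three-manifold is parallelizable. Let $\gamma^{ab}{}_c$ be the components, in
an adapted coframe, of the contorsion of an arbitrary tetrad $h$, and write
$\gamma^{ab}=\gamma^{ab}{}_c\,e^c$. The bracket in (\ref{U}), contracted with
$\xi^\mu$, has $(0i)$ component $N(\gamma^{0i}{}_0-\Phi^i)=N\gamma^{ij}{}_j$
and $(ij)$ component $N\gamma^{ij}{}_0$, where $i,j=1,2,3$. Therefore
\begin{equation}\label{Uform}
\kappa\,\U[h]=N\big(\gamma^{23}\wedge e^1+\gamma^{31}\wedge e^2
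+\gamma^{12}\wedge e^3\big).
\end{equation}
If $h^a=L^a{}_b\,e^b$, the definition of $\gamma$ gives
\begin{equation}\label{law}
\gamma^a{}_b[h]=\gamma^a{}_b[e]+(L^{-1}dL)^a{}_b ,
\end{equation}
all components being taken in the coframe $e$.

Let $R(\varphi)$ be the rotation
$(e^2,e^3)\mapsto(\cos\varphi\,e^2-\sin\varphi\,e^3,\
\sin\varphi\,e^2+\cos\varphi\,e^3)$, and let $H(b)$ be the boost of rapidity
$b$ in the $(0,2)$ plane. For three functions $\varphi_1,b,\varphi_2$ take
\begin{equation}\label{L}
L=R(\varphi_1)H(b)R(\varphi_2).
\end{equation}
This transformation fixes $e^1$, so $\gamma^{12}$ and $\gamma^{31}$ do not
change. Conjugation by $H(b)$ multiplies the $(23)$ component of the generator
of $R$ by $\cosh b$, and conjugation by $R$ leaves $(23)$ components alone.
Hence $(L^{-1}dL)^{23}=d\varphi_2+\cosh b\,d\varphi_1$, and we obtain the
exact formula
\begin{equation}\label{key}
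\kappa\,\U[h]=\kappa\,\U[e]+(d\varphi_2+\cosh b\,d\varphi_1)\wedge Ne^1 .
\end{equation}
The Lorentz factor between the timelike leg of $h$ and the observers moving
along $\xi$ is $h^0(\xi)/N=\cosh b$.

\section{The energy current in General Relativity}

By (\ref{form}), a vector density $J^\nu$ can be the energy current of a global
tetrad only if $J^\nu\iota_\nu d^4x=d\beta$ for some two-form $\beta$. We call
such a current \emph{admissible}. If $\Sigma$ is not compact, then $H^3(M)=0$
and the condition is just $\partial_\nu J^\nu=0$. If $\Sigma$ is compact, one
needs in addition $\int_\Sigma J^0d^3x=0$. We shall show that on compact
regions there is no other restriction.

\begin{theorem}\label{main}
Let $M$ be as in (\ref{M}) and let $\bar e$ be an adapted coframe. Let
$K\subset M$ be compact, $V$ an open neighbourhood of $K$, $\beta$ any
two-form on $M$, and $\delta>0$. Then the metric has a smooth tetrad $h$ on $M$
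such that
\begin{enumerate}
\item[(i)] $\U[h]-\beta$ is exact near $K$;
\item[(ii)] $h=\bar e$ outside $V$;
\item[(iii)] $1\le h^0(\xi)/N\le1+\delta$ everywhere.
\end{enumerate}
In particular, for every admissible current $J^\nu$ there is such a tetrad with
\begin{equation}
\M_0{}^\nu=J^\nu\quad\mbox{on }K,\qquad \nu=0,1,2,3 .
\end{equation}
\end{theorem}

We have to write an arbitrary two-form, up to an exact one, as the last term of
(\ref{key}). First we choose the direction $\eta$ of $e^1$ to be maximally
non-integrable (Lemma \ref{eta}). For this choice, every two-form equals
$\alpha\wedge\eta$ up to an exact form (Lemma \ref{divide}), and every one-form
$\alpha$ has Clebsch potentials modulo $\eta$ (Lemma \ref{clebsch}). Both facts
reduce to a linear transport equation (Lemma \ref{transport}).

The first lemma is an instance of holonomic approximation \cite{Gr,EM}; see
also \cite{MT} for its relation to convex integration. We prove it by explicit
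formulas.

\begin{lemma}\label{eta}
Let $\sigma^1,\sigma^2,\sigma^3$ be a coframe on $\Sigma$, pulled back to $M$,
and let $K\subset M$ be compact. There are functions $s,y,z,p$ on $M$ such that
$\eta=dz-p\,dy$ satisfies $\eta(\xi)=0$ and, on $K$,
\begin{equation}\label{coord}
ds\wedge dy\wedge dz\wedge dp\neq0
\end{equation}
and $\eta\wedge\sigma^2\wedge\sigma^3$ is a positive multiple of
$\sigma^1\wedge\sigma^2\wedge\sigma^3$.
\end{lemma}

\begin{proof}
To six functions $(y,z,p,q,s,w)$ attach the forms
\[
\omega^1=dz-p\,dy,\qquad\omega^2=dp-q\,dy,\qquad\omega^3=ds-w\,dy .
\]
Under the substitution
\begin{equation}\label{subst}
\begin{aligned}
y&\to y+G, & z&\to z+pG+\tfrac12qG^2+\tilde z, & p&\to p+qG+\tilde p,\\
q&\to q+\tilde q, & s&\to s+wG+\tilde s, & w&\to w+\tilde w,
\end{aligned}
\end{equation}
these forms change by
\begin{equation}\label{change}
\begin{aligned}
\Delta\omega^1&=G\omega^2+\tfrac12G^2dq+d\tilde z-\tilde p\,(dy+dG),\\
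\Delta\omega^2&=G\,dq+d\tilde p-\tilde q\,(dy+dG),\\
\Delta\omega^3&=G\,dw+d\tilde s-\tilde w\,(dy+dG).
\end{aligned}
\end{equation}

We work first on $\Sigma$. Let $C$ be the projection of $K$ to $\Sigma$. Given
functions $k,f$ on $\Sigma$ and a large number $n$, put
\[
\tau=n^3f,\qquad G=n^{-1}\sin\tau,\qquad dG=n^2\cos\tau\,df .
\]
Let $F$ be a primitive of $1-\frac83\cos^4\tau$. It is periodic, because
$\cos^4\tau$ has mean $\frac38$. Consider the following three choices, in each
of which the increments not listed are zero:
\begin{enumerate}
\item[1.] $\tilde z=kn^{-3}F(\tau)$,\quad
$\tilde p=-\frac83kn^{-2}\cos^3\tau$,\quad
$\tilde q=8kn^{-1}\sin\tau\cos\tau$;
\item[2.] $\tilde p=-kn^{-3}\sin\tau\cos\tau$,\quad
$\tilde q=-2kn^{-2}\cos\tau$;
\item[3.] $\tilde s=-kn^{-3}\sin\tau\cos\tau$,\quad
$\tilde w=-2kn^{-2}\cos\tau$.
\end{enumerate}
Inserting choice $j$ in (\ref{change}) gives
\[
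\Delta\omega^i=\delta^i_j\,k\,df+O(1/n)\quad\mbox{uniformly on }C .
\]
By a partition of unity, each $\sigma^i$ is on $C$ a finite sum of forms
$k\,df$. Start with six zero functions and add these forms one at a time,
choosing $n$ at each step after the earlier steps have been fixed. This
produces six functions on $\Sigma$ for which each $\omega^i$ is uniformly as
close to $\sigma^i$ on $C$ as we wish.

Now regard the six functions as functions on $M$, and apply (\ref{subst}) once
more, with $G=\varepsilon t$ and all other increments zero. By (\ref{change})
the new forms $\omega^i$ contain no $dt$, and for small $\varepsilon>0$ they
are still close to $\sigma^i$ on $K$. Since now $dy(\xi)=\varepsilon$, the
forms $dy,\omega^1,\omega^2,\omega^3$ are independent on $K$, which is
(\ref{coord}). The form $\eta=\omega^1$ has the other stated properties.
\end{proof}

The next lemma is a standard fact (compare \cite[Section 6.4]{DH}).

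\begin{lemma}\label{transport}
Let $Y$ be a vector field on a manifold $W$, and suppose that $Ys=1$ for some
function $s$. For each compact $C\subset W$ and each function $f$ there is a
function $u$ on $W$ with $Yu=f$ near $C$.
\end{lemma}

\begin{proof}
After replacing $C$ by a compact neighbourhood, it suffices to solve the
equation on $C$. Let $x\in C$. Since $s$ is bounded on $C$, the orbit of $x$ is
outside $C$ at some time $T>0$. Take a small disc $D$ about $x$ in the level
set of $s$, and a small $d\in(0,T/2)$. The flow identifies $D\times(-d,T+d)$
with an open subset of $W$ on which $Y=\partial_\tau$. The identification is
injective because $s=s(x)+\tau$. We may assume that $D\times(T-d,T+d)$ does not
meet $C$.

If $f$ has compact support in $D\times(-d,d)$, put
$u=k(\tau)\int_{-d}^\tau f\,d\tau'$, where $k=1$ for $\tau\le T-d$ and $k=0$
for $\tau\ge T$. This function extends smoothly by zero, and $Yu=f$ on $C$.
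Finitely many sets $D\times(-d,d)$ cover $C$, so a partition of unity gives the
general case.
\end{proof}

In the next two lemmas $s,y,z,p$ are any functions satisfying (\ref{coord}) on
a compact set $K$, and $\eta=dz-p\,dy$. They are local coordinates about each
point near $K$, although they need not form a single chart. Their coordinate
vector fields, being dual to $ds,dy,dz,dp$, are well defined near $K$.

\begin{lemma}\label{divide}
For every two-form $\Omega$ there are one-forms $\zeta,\alpha$ such that
$\Omega+d\zeta=\alpha\wedge\eta$ near $K$.
\end{lemma}

\begin{proof}
The kernel of $\eta$ is spanned by $Z=\partial_s$, $X_1=\partial_p$ and
$X_2=\partial_y+p\,\partial_z$. For $\zeta=\zeta_1dp+\zeta_2dy+\zeta_3\eta$ we
find, using $d\eta=-dp\wedge dy$,
\[
d\zeta(Z,X_i)=Z\zeta_i\quad(i=1,2),\qquad
d\zeta(X_1,X_2)=X_1\zeta_2-X_2\zeta_1-\zeta_3 .
\]
Solve $Z\zeta_i=-\Omega(Z,X_i)$ near $K$ by Lemma \ref{transport}, and put
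$\zeta_3=\Omega(X_1,X_2)+X_1\zeta_2-X_2\zeta_1$. Then $\Omega+d\zeta$ vanishes
on the kernel of $\eta$. It therefore equals $\alpha\wedge\eta$ with
$\alpha=-\iota_{\partial_z}(\Omega+d\zeta)$.
\end{proof}

The remaining step is the nonlinear one. We treat it by adding one dimension
and using Moser's deformation method \cite{Mo}.

\begin{lemma}\label{clebsch}
For every one-form $\alpha$ defined near $K$ there are functions $u,\rho,v$
such that $\alpha\wedge\eta=(du+\rho\,dv)\wedge\eta$ near $K$.
\end{lemma}

\begin{proof}
Choose relatively compact open sets with $K\subset O_1$ and
$\overline{O}_1\subset O_2$, such that $\alpha$ is defined and (\ref{coord})
holds near $\overline{O}_2$. On the five-manifold $O_2\times(\frac12,2)$, with
last coordinate $c$, consider
\[
\Theta_\varepsilon=c\,\eta+\varepsilon\alpha .
\]
Exterior derivatives are taken at fixed $\varepsilon$. The form
$d\Theta_0=dc\wedge\eta-c\,dp\wedge dy$ is nondegenerate on the four-planes
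$ds=0$. By compactness, the same holds for $d\Theta_\varepsilon$ when
$|\varepsilon|<\varepsilon_0$, for some $\varepsilon_0>0$. The kernel of
$d\Theta_\varepsilon$ is then a line transverse to these planes. It is spanned
by a unique smooth field $Y_\varepsilon$ with $Y_\varepsilon s=1$.

Regard the $Y_\varepsilon$ as one vector field on
$W=O_2\times(\frac12,2)\times(-\varepsilon_0,\varepsilon_0)$. Lemma
\ref{transport} gives a function $P_\varepsilon$, smooth in all variables, with
\[
Y_\varepsilon P_\varepsilon=\alpha(Y_\varepsilon)
\]
on a neighbourhood $W'$ of $\overline{O}_1\times\{1\}\times\{0\}$. On $W'$ the
form $dP_\varepsilon-\alpha$ annihilates the kernel of $d\Theta_\varepsilon$.
Hence there is a unique smooth field $X_\varepsilon$ with
\[
\iota_{X_\varepsilon}d\Theta_\varepsilon=dP_\varepsilon-\alpha,\qquad
X_\varepsilon s=0 .
\]
Define $j_\varepsilon$ by
$\partial_\varepsilon j_\varepsilon=X_\varepsilon\circ j_\varepsilon$ and
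$j_0(x)=(x,1)$. For small $|\varepsilon|$ the solution exists for all
$x\in\overline{O}_1$, with $(j_\varepsilon(x),\varepsilon)\in W'$. Cartan's
formula gives
\[
\partial_\varepsilon\big(j_\varepsilon^*\Theta_\varepsilon\big)
=j_\varepsilon^*\big(\alpha+\iota_{X_\varepsilon}d\Theta_\varepsilon
+d(\Theta_\varepsilon(X_\varepsilon))\big)
=d\,j_\varepsilon^*\big(P_\varepsilon+\Theta_\varepsilon(X_\varepsilon)\big).
\]
Integrating in $\varepsilon$, we get
$j_\varepsilon^*\Theta_\varepsilon=\eta+dk_\varepsilon$ for a function
$k_\varepsilon$ on $O_1$. With $j_\varepsilon=(m_\varepsilon,c_\varepsilon)$
this reads
\begin{equation}\label{moser}
c_\varepsilon\,m_\varepsilon^*\eta+\varepsilon\,m_\varepsilon^*\alpha
=d(z+k_\varepsilon)-p\,dy .
\end{equation}
As $\varepsilon\to0$, the map $m_\varepsilon$ tends to the inclusion in $C^1$.
We can therefore fix $\varepsilon\ne0$ so that $m_\varepsilon$ is a
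diffeomorphism from a neighbourhood of $K$ onto an open set containing $K$. Let
$\ell$ be its inverse. Pull (\ref{moser}) back by $\ell$, take the exterior
product with $\eta$, and divide by $\varepsilon$. The assertion follows with
\[
u=\varepsilon^{-1}(z+k_\varepsilon)\circ\ell,\qquad
\rho=-\varepsilon^{-1}p\circ\ell,\qquad v=y\circ\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first build an adapted coframe with $e^1$ parallel to $\eta$ near $K$. The
forms $\bar e^i$ annihilate $\xi$, so they may be regarded as a family
$\bar e^i(t,x)$ of coframes on $\Sigma$. Fix $t_0\in I$, put
$\sigma^i=\bar e^i(t_0,\cdot)$, and take $\eta$ from Lemma \ref{eta}. Let
$k_1,k_2:M\to[0,1]$ have compact support in $V$ and be equal to $1$ near $K$.
Choose the support of $k_2$ inside the set where $k_1=1$ and where the
positivity in Lemma \ref{eta} holds. Put
\[
\hat e^i(t,x)=\bar e^i\big(t+k_1(t,x)(t_0-t),\,x\big).
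\]
The forms $k_2\eta+(1-k_2)\hat e^1$, $\hat e^2$, $\hat e^3$ are everywhere a
positively oriented basis of the annihilator of $\xi$, on which the metric is
definite. Orthonormalize them in this order, and put $e^0=\bar e^0$. We obtain
an adapted coframe $e$ which equals $\bar e$ outside $V$ and satisfies
$Ne^1=f\eta$ near $K$, with $f>0$.

Apply Lemma \ref{divide} to $\Omega=\kappa(\beta-\U[e])$, and then Lemma
\ref{clebsch} to $\alpha/f$. This gives, near $K$,
\begin{equation}\label{solved}
\kappa\beta+d\zeta=\kappa\,\U[e]+(du+\rho\,dv)\wedge Ne^1 .
\end{equation}
For a constant $\rho_0$, replacing $(u,\rho)$ by $(u-\rho_0v,\rho+\rho_0)$ does
not change $du+\rho\,dv$. So we may assume that $\rho>0$ on a compact
neighbourhood $K'\subset V$ of $K$. Choose $\epsilon>0$ with
$\epsilon\rho\le\delta$ on $K'$, and define smooth functions there by
\begin{equation}\label{angles}
\cosh b=1+\epsilon\rho\quad(b>0),\qquad \varphi_1=v/\epsilon,\qquad
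\varphi_2=u-v/\epsilon .
\end{equation}
Then $d\varphi_2+\cosh b\,d\varphi_1=du+\rho\,dv$. Multiply
$b,\varphi_1,\varphi_2$ by a function with values in $[0,1]$ which is supported
in the interior of $K'$ and equals $1$ near $K$. Let $h=Le$, with $L$ as in
(\ref{L}). Properties (ii) and (iii) hold by construction. By (\ref{key}) and
(\ref{solved}), $\U[h]=\beta+d\zeta/\kappa$ near $K$, which is (i). The last
assertion follows from (\ref{form}).
\end{proof}

\begin{corollary}\label{zero}
For every compact $K\subset M$ there is a smooth tetrad with
\begin{equation}
\M_0{}^0=\M_0{}^1=\M_0{}^2=\M_0{}^3=0\quad\mbox{on }K ,
\end{equation}
and with $\oint\U=0$ over every closed oriented two-surface in $K$. If $\xi$ is
a Killing field and $\Sigma$ is not compact, there is also a tetrad with
$t_0{}^\nu=0$ on $K$.
\end{corollary}

\begin{proof}
For the first statement take $\beta=0$. For the second take
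$J^\nu=\sqrt{-g}\,T_0{}^\nu$, which is conserved and hence admissible.
\end{proof}

When $\Sigma$ is compact, $K$ may be a whole slab $[t_1,t_2]\times\Sigma$.
We now turn to the momentum rows $\M_i{}^\nu$ of the complex.

\begin{proposition}\label{rows}
Fix the metric and a chart in which $dx^0$ is timelike.
\begin{enumerate}
\item[(a)] On a compact subset $K$ of the chart, any one momentum row can be
made equal to any current whose three-form is exact in the chart.
\item[(b)] Three rows of the complex cannot be prescribed as arbitrary
conserved currents, even near a point.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Equation (\ref{Uform}) can be written as
$\kappa\,\U=\frac12\epsilon_{abcd}\,\xi^a\gamma^{bc}\wedge e^d$, with
$\epsilon_{0123}=1$. This is a tensor identity, linear in $\xi$, so it also
holds for the spacelike field $\xi=\partial_1$. Take
$(s,y,z,p)=(x^1,x^3,x^0,\varepsilon x^2)$. Then $\eta(\partial_1)=0$, and for
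small $\varepsilon>0$ the form $\eta$ is timelike near $K$. Cutting off $p$
away from $K$, we may assume that $\eta$ is timelike throughout the chart.

Orthonormalize $\eta$, $-g(\partial_1,\cdot)$, $dx^2$, $dx^3$ to obtain $e^a$.
With $N$ now the length of $\partial_1$,
\[
\kappa\,\U=-N\big(\gamma^{23}\wedge e^0+\gamma^{30}\wedge e^2
+\gamma^{02}\wedge e^3\big).
\]
Replace $H(b)$ in (\ref{L}) by a rotation through $b$ in the $(1,2)$ plane. By
(\ref{law}), $\kappa\,\U$ changes by
$-(d\varphi_2+\cos b\,d\varphi_1)\wedge Ne^0$, and $e^0$ is parallel to $\eta$.
Lemmas \ref{divide} and \ref{clebsch} apply as before, with
$\cos b=1-\epsilon\rho$ in (\ref{angles}). The other two rows follow by
relabelling the coordinates.

(b) The $k$-jet of the complex at a point is a smooth function of the
$(k+2)$-jet of the Lorentz matrix $L$. These jets form a manifold of dimension
$6\binom{k+6}{4}$. The conserved polynomial currents of degree at most $k$ form
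a vector space of dimension at least
$4\binom{k+4}{4}-\binom{k+3}{4}\ge3\binom{k+4}{4}$. For large $k$ we have
$9\binom{k+4}{4}>6\binom{k+6}{4}$. The triples of such currents which come from
a tetrad therefore form a set of measure zero.
\end{proof}

\section{The Kantowski-Sachs energy in the Tetrad Theory}

For the line element (\ref{KS}) on $I\times\mathbb R\times S^2$ we can work
explicitly on the whole space-time. The tetrad used in \cite{AG} is
\begin{equation}\label{diag}
e^a=(dt,\ A\,dr,\ B\,d\theta,\ B\sin\theta\,d\phi).
\end{equation}
It has $a_{\mu\nu\rho}=0$, $\gamma^{12}=\gamma^{31}=0$ and
$\gamma^{23}=-\cos\theta\,d\phi$. From (\ref{Uform}) we get
\begin{equation}
\kappa\,\U[e]=A\cos\theta\,dr\wedge d\phi,\qquad
\M_0{}^0=\frac{A\sin\theta}{\kappa}.
\end{equation}
The integral of $\U[e]$ over each sphere of constant $t$ and $r$ is zero, as
found in \cite{AG}. The volume integral of the density between two such spheres
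is, however, $A(r_2-r_1)/2$. The two differ because (\ref{diag}) is singular on
the polar axis.

We use instead the spherically symmetric tetrads, which are regular (see
\cite{SNH,CLHM}). Let $\mathbf n\in S^2\subset\mathbb R^3$ be the unit position
vector. For arbitrary functions $\psi(t,r)$ and $\chi(t,r)$ put
\begin{equation}\label{sph}
\begin{aligned}
h^0&=\cosh\psi\,dt+A\sinh\psi\,dr,\\
(h^1,h^2,h^3)&=\mathbf n\,(\sinh\psi\,dt+A\cosh\psi\,dr)
+B(\cos\chi\,d\mathbf n+\sin\chi\,\mathbf n\times d\mathbf n).
\end{aligned}
\end{equation}
This is obtained from (\ref{diag}) by a boost $\psi$ in the $(0,1)$ plane and
the rotation $R(\chi)$, followed by the rotation with columns $\mathbf n$,
$\partial_\theta\mathbf n$, $\partial_\phi\mathbf n/\sin\theta$. Equation
(\ref{law}) gives
\begin{equation}
\begin{aligned}
\gamma^{23}&=d\chi,\\
\gamma^{31}&=\cosh\psi\,(\sin\chi\,d\theta-\cos\chi\sin\theta\,d\phi),\\
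\gamma^{12}&=\cosh\psi\,(\cos\chi\,d\theta+\sin\chi\sin\theta\,d\phi).
\end{aligned}
\end{equation}
For $\lambda=0$, writing $Q=B\cosh\psi\cos\chi$, we obtain
\begin{equation}\label{UKS}
\kappa\,\U[h]=A\,d\chi\wedge dr+2Q\sin\theta\,d\theta\wedge d\phi,
\end{equation}
\begin{equation}\label{MKS}
\M_0{}^0=\frac{\sin\theta}{4\pi}\,\partial_rQ,\qquad
\M_0{}^1=-\frac{\sin\theta}{4\pi}\,\partial_tQ,\qquad
\M_0{}^2=\M_0{}^3=0 .
\end{equation}
Every smooth $Q(t,r)$ occurs: take $\cosh\psi=(2+Q^2/B^2)^{1/2}$ and solve for
$\chi\in(0,\pi)$. Thus every spherically symmetric conserved current is
realized globally. For $\psi=0$ and $\chi=\pi/2$ even the superpotential
$U_0{}^{\nu\rho}$ vanishes everywhere.

Now let $\lambda$ be arbitrary. If $\psi$ and $\chi$ depend only on $t$, then
rotations and $r$-translations change (\ref{sph}) only by constant Lorentz
transformations, which do not affect $\gamma$. Hence $\U[h]$ is an invariant
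two-form,
\[
\U[h]=f_1(t)\,dt\wedge dr+f_2(t)\sin\theta\,d\theta\wedge d\phi ,
\]
and $\M_0{}^0=0$. For these tetrads the zero energy of \cite{AG} holds for
every region of every slice $t=\mathrm{const}$.

The field equations do not force this value. When $\chi=0$, the tensor $\gamma$
is invariant under the full group $O(3)$, for any $\psi(t,r)$. A rotation
invariant three-form is a one-form in $(t,r)$ times the area form of the
sphere, so it changes sign under a reflection. Therefore $a_{\mu\nu\rho}=0$,
and (\ref{UKS}) holds for every $\lambda$. Moreover, for a tetrad with
$a_{\mu\nu\rho}\equiv0$, M{\o}ller's field equations reduce to Einstein's
\cite{HS,SNH}. Given any function $E(t)$, choose $\psi=\psi_\pm(t)$ for
$\pm r\ge1$, where
\[
\cosh\psi_\pm=2+\frac{E^2}{B^2}\pm\frac{E}{2B}.
\]
By (\ref{MKS}) the total energy is
\begin{equation}
B(\cosh\psi_+-\cosh\psi_-)=E(t).
\end{equation}
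So, for every $\lambda$, each Kantowski-Sachs solution of Einstein's equations
is the metric of a regular solution of M{\o}ller's theory with any prescribed
total energy. This is the Kantowski-Sachs counterpart of the dependence on a
radial boost found in \cite{SNH} for the Schwarzschild metric.

\section{Summary and Discussion}

We have determined all the energy currents that M{\o}ller's tetrad complex can
assign to a compact region of a space-time in general relativity. They are
exactly the restrictions of the admissible currents, whatever the metric may
be. In particular the zero energy found in \cite{AG} for the Kantowski-Sachs
models, and in \cite{NSV} for Bianchi class A, can be attained in every
space-time (\ref{M}), pointwise on the region and together with zero flux. This
includes Bianchi class B, where the homogeneous tetrad gives negative energy,
and regions crossed by gravitational waves. Conversely, any conserved current
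occurs on a compact region of Minkowski space.

Two natural restrictions on the tetrad do not remove this freedom. By part (ii)
of Theorem \ref{main}, the tetrad is altered only near the region considered,
so conditions at infinity and the total energy are untouched. By part (iii),
its timelike leg may stay as close as we like to the given observers. The
derivatives of the tetrad are in general large. A local value of M{\o}ller's
energy or energy flux thus carries information about the metric only after a
further rule, such as homogeneity, has selected the tetrad.

The general theorem concerns compact regions and $\lambda=0$. We have not
proved it on an entire non-compact space-time, nor for solutions with
$\lambda\neq0$, where our results are those of Section 4. Proposition
\ref{rows} leaves open whether two rows of the complex can be prescribed
together.

\end{document}
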